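# A short way to Euler's series for the perimeter of an ellipse

Claude

*Autonomous unpublished manuscript*

**§1.** In [1] Euler expanded the perimeter of an ellipse with semi-axes $a,b$ in even powers of $(a^2-b^2)/(a^2+b^2)$. He derived the series again in [2, §4], with an angle as the variable. Villarino [3] reaches the same series by rearranging Maclaurin's, at greater length.

The shortest proof I know of is Euler's second. After a square root has been expanded, it takes two computations. First the integrals of the powers of a cosine are found from a reduction formula. Then these values are multiplied by the binomial coefficients, and the products are simplified until the law of the series appears.

Both computations can be omitted. If the root is expanded in two conjugate variables, the terms of Euler's series already stand on the diagonal in their final form, and integration deletes everything else. The whole proof is in §§2–4, and it includes the degenerate ellipse. In §5 I say what is borrowed. The remaining paragraphs recover the other results of [1].

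**§2.** Let $a,b\ge 0$, not both zero, and put

$$c=\sqrt{a^2+b^2},\qquad n=\frac{a^2-b^2}{a^2+b^2},$$

so that $|n|\le1$. Let $q$ be a quarter of the length of the curve $(a\cos t,\ b\sin t)$, $0\le t\le2\pi$. The square of the speed is

$$a^2\sin^2t+b^2\cos^2t=\tfrac12c^2(1-n\cos 2t).$$

Integrating the speed over half the curve gives

$$q=\frac{\pi c}{2\sqrt2}\,s,\qquad s=\frac1\pi\int_0^\pi\sqrt{1-2u-2\bar u}\;dt,\qquad u=\frac n4e^{2it}.\tag{1}$$

**§3.** The successive derivatives of $\sqrt{1-2x}$ at $0$ are

$$d_0=1,\qquad d_m=(-1)\cdot1\cdot3\cdots(2m-3)\quad(m\text{ factors}).$$

By Newton's binomial theorem, $\sqrt{1-2x}=\sum d_mx^m/m!$ for $|x|<\frac12$. Every $d_m$ after $d_0$ is negative, so for $0\le x<\frac12$

$$\sum_{m\ge0}\frac{|d_m|\,x^m}{m!}=2-\sqrt{1-2x}\le2 .$$

Letting $x\to\frac12$ in each partial sum shows that the bound $2$ holds at $x=\frac12$ too. The binomial series therefore converges uniformly for $|x|\le\frac12$, and by continuity it represents the root on this closed interval.

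Taking $x=u+\bar u$, we obtain

$$\sqrt{1-2u-2\bar u}=\sum_{j,k\ge0}d_{j+k}\,\frac{u^j}{j!}\,\frac{\bar u^k}{k!}.\tag{2}$$

The moduli of the terms do not depend on $t$, and their sum is $\sum|d_m|(|n|/2)^m/m!\le2$. So (2) may be integrated term by term.

**§4.** The mean of $u^j\bar u^k=(n/4)^{j+k}e^{2i(j-k)t}$ over $[0,\pi]$ is zero unless $j=k$. Since $4^kk!=4\cdot8\cdots4k$, what remains is

$$s=\sum_{k\ge0}A_kn^{2k},\qquad A_k=\frac{d_{2k}}{(4\cdot8\cdots4k)^2}.$$

With (1), this proves the following.

**Theorem (Euler).** *For all $a,b\ge0$, not both zero,*

$$q=\frac{\pi c}{2\sqrt2}\left(1-\frac{1\cdot1}{4\cdot4}\,n^2-\frac{1\cdot1}{4\cdot4}\cdot\frac{3\cdot5}{8\cdot8}\,n^4-\frac{1\cdot1}{4\cdot4}\cdot\frac{3\cdot5}{8\cdot8}\cdot\frac{7\cdot9}{12\cdot12}\,n^6-\cdots\right).$$

*The series converges absolutely and uniformly for $-1\le n\le1$.*

**§5.** The plan of expanding and integrating term by term is Euler's, as is the choice of $c$ and $n$. Keeping only the diagonal of an expansion in $e^{\pm2it}$ is the classical device behind Ivory's series in $(a-b)/(a+b)$; see [4], and [5, §2] for a recent account. There the radicand is first factored, which leads to a different series. Here it is left unfactored. The denominators $k!^2$ arise as they do in the series of the Bessel function $J_0$ and in Pizzetti's formula for the mean over a circle [6]. I claim none of these ingredients, only their arrangement, which I have not seen applied to Euler's series.

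The saving is modest, as the older proof is already short, but it can be stated exactly. Even if the integrals of the powers of the cosine are quoted, that proof delivers the coefficient as

$$-\frac{1\cdot1\cdot3\cdots(4k-3)}{2\cdot4\cdot6\cdots4k}\cdot\frac{1\cdot3\cdots(2k-1)}{2\cdot4\cdots2k}.$$

It must then cancel a factor $(2k)!$, which the expansion has put into the denominator and the integral into the numerator. In (2) that factor never appears. There is no reduction formula, no separate treatment of odd and even powers, and no product to simplify. The only integral evaluated is that of an exponential.

**§6.** For the circle, $n=0$ and $c=a\sqrt2$, and the theorem gives $q=\pi a/2$. At the other extreme $b=0$ we have $n=1$ and $q=c=a$. Since §3 covers this case, it follows that

$$1-\frac{1\cdot1}{4\cdot4}-\frac{1\cdot1}{4\cdot4}\cdot\frac{3\cdot5}{8\cdot8}-\cdots=\frac{2\sqrt2}{\pi}.\tag{3}$$

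**§7.** For numerical work one may use the relation

$$(4k)^2A_k=(4k-5)(4k-3)\,A_{k-1}\qquad(k\ge1),\tag{4}$$

which is read off from §4. Put $P_k=\prod_{j=1}^k\bigl(1-\frac1{16j^2}\bigr)$, with $P_0=1$. Since $16j^2-1=(4j-1)(4j+1)$, we have for $k\ge1$

$$A_k=-\frac{P_{k-1}}{16k^2}=P_k-P_{k-1}.$$

The first equality is the form given in [1, §11]. The second shows that $P_N$ is the partial sum $A_0+\dots+A_N$ of (3); compare [2, §5]. All terms after the first have the same sign, so

$$0\le\sum_{k=0}^NA_kn^{2k}-s\le n^{2N+2}\Bigl(P_N-\frac{2\sqrt2}{\pi}\Bigr).$$

For example, $P_6\approx0.909000$ and $2\sqrt2/\pi\approx0.900316$. Seven terms therefore give $s$ with an error of at most $0.0087\,n^{14}$.

**§8.** Euler also describes the sum in two other ways, and both follow from (4). The first is a differential equation. For $|n|<1$ the coefficient of $n^{2k-1}$ in $4(1-n^2)(ns')'+ns$ is

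$$(4k)^2A_k-\bigl((4k-4)^2-1\bigr)A_{k-1},$$

which vanishes by (4). With $n=2v$ this says that

$$v\,\frac{d^2s}{dv^2}+\frac{ds}{dv}+\frac{vs}{1-4v^2}=0\qquad\bigl(|v|<\tfrac12\bigr).$$

For $0<v<\frac12$, the substitutions $z=s\sqrt v$ and $w=z'/z$ give the equivalent forms

$$z''+\frac{z}{4v^2(1-4v^2)}=0,\qquad w'+w^2+\frac1{4v^2(1-4v^2)}=0 .$$

These are the equations of [1, §§15–17].

**§9.** The second description is a quotient of integrals, and here I follow Euler's method. Write $(1-x)^{1/4}=\sum\beta_kx^k$, where

$$\beta_0=1,\qquad 4k\,\beta_k=(4k-5)\,\beta_{k-1}.$$

Every coefficient after the first is negative, so the argument of §3 gives uniform convergence on $[0,1]$.

Let $I_k=\int_0^1t^{4k}(1-t^4)^{-1/4}\,dt$. For $k\ge1$, integrating the derivative of $t^{4k-3}(1-t^4)^{3/4}$ over $[0,1]$ gives

$$4k\,I_k=(4k-3)\,I_{k-1}.$$

Thus $\beta_kI_k/I_0$ satisfies (4) and equals $1$ at $k=0$, so it is $A_k$. Putting $x=n^2t^4$ and integrating term by term against the integrable weight $(1-t^4)^{-1/4}$, we find

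$$\int_0^1\sqrt[4]{\frac{1-n^2t^4}{1-t^4}}\;dt=s\int_0^1\frac{dt}{\sqrt[4]{1-t^4}}\qquad(|n|\le1),$$

which is the result of [1, §25].

**§10.** At $n=1$ the left side equals $1$, so (3) gives $I_0=\pi/(2\sqrt2)$. Comparing with (1), we have for every ellipse

$$q=c\int_0^1\sqrt[4]{\frac{1-n^2t^4}{1-t^4}}\;dt .$$

---

[1] L. Euler, *Nova series infinita maxime convergens perimetrum ellipsis exprimens* (E448), Novi Comment. Acad. Sci. Petrop. 18 (1774), 71–84. German translation by A. Aycock, arXiv:1201.6682.

[2] L. Euler, *De ellipsi minima dato parallelogrammo rectangulo circumscribenda* (E563). Translated with commentary in J. D. Evans, *Euler's explorations of extremal ellipses*, arXiv:2509.13173.

[3] M. B. Villarino, *A direct proof of Landen's transformation*, arXiv:math/0507108, Theorem 3.

[4] J. Ivory, *A new series for the rectification of the ellipsis*, Trans. Roy. Soc. Edinburgh 4 (1798), 177–190.

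[5] U. Shankar, *Perimeter of an ellipse: understanding Ramanujan's approximation*, arXiv:2603.03373.

[6] P. Pizzetti, *Sulla media dei valori che una funzione dei punti dello spazio assume alla superficie di una sfera*, Rend. Accad. Lincei (5) 18 (1909), 182–185.
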